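# A short proof of the Pasquale–Sundari uncertainty principle for the Schrödinger equation on symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pasquale and Sundari proved that a solution of the Schrödinger equation on a Riemannian symmetric space of noncompact type vanishes if it satisfies a Beurling-type decay condition at two times. We give a short proof of the full theorem that quotes no uncertainty principle. A nonzero solution would yield a nonzero function $F$, holomorphic in the unit disc and continuous on its closure, with $|F(z)|^4=z^{2n}F(z)^4$ on the unit circle, where $n$ is the rank. This is impossible, because the right side has mean zero.

## 1. Introduction

Let $X=G/K$ be a Riemannian symmetric space of noncompact type, of any rank $n\ge1$. Let $\Delta$ be its Laplace–Beltrami operator, $\sigma(x)$ the distance from $x$ to $o=eK$, and $\Xi$ the spherical function of spectral parameter $0$. For $f\in L^2(X)$, the solution in $C(\mathbb R;L^2(X))$ of
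$$
i\partial_tu+\Delta u=0,\qquad u(0,\cdot)=f,
$$
is $u_t=e^{it\Delta}f$.

**Theorem** (Pasquale–Sundari [PS, Theorem 1.1]). *Let $f\in L^2(X)$. Suppose that for some $t>0$*
$$
\int_X\int_X|f(x)|\,|u_t(y)|\,\Xi(x)\,\Xi(y)\,e^{\sigma(x)\sigma(y)/(2t)}\,dx\,dy<\infty. \tag{1}
$$
*Then $f=0$, and hence $u$ vanishes at all times.*

### Previous work

Chanillo [Ch] proved uniqueness under Gaussian bounds when $G$ is complex and $f$ is $K$-invariant. The only proof of the Theorem that I know is the original one in [PS]. It has three parts.

1. The horocyclic Radon transform is extended to a family of weighted $L^1$ spaces, using the Iwasawa integration formula.
2. The Radon and Helgason–Fourier transforms are expanded in $K$-types by the Peter–Weyl theorem and compared one matrix coefficient at a time. Each coefficient gives a Euclidean Schrödinger problem.
3. These problems are settled by the formula for the free propagator and by quoting Beurling's theorem on $\mathbb R^n$ [Hö, BR].

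The analytic difficulty lies in Beurling's theorem. Its proofs in [Hö] and [BDJ] use Phragmén–Lindelöf arguments. The simplest proof I know is Hedenmalm's [Hed], whose method is also used in [Ga] and [Th].

Hedenmalm introduces the function $F(s)=\int\overline{h(p)}\,h(sp)\,dp$. He observes that it extends holomorphically to a strip and has a symmetry under $s\mapsto1/s$. He then multiplies $F$ by a branch of $(1+z^2)^{n/2}$, continues the product to $\mathbb C\setminus\{\pm i\}$ by reflection, removes the two singularities, applies Liouville's theorem, and evaluates the resulting constant.

The simplest proof previously available is therefore, to my knowledge, parts 1–3 of [PS] followed by Hedenmalm's argument.

### What is new

The proof below simplifies both halves.

* **The analytic half.** We keep Hedenmalm's function $F$ and its symmetry. The rest of his argument is replaced by one identity, $|F|^4=z^{2n}F^4$ on the unit circle, and the mean value property. The branched multiplier, the continuation to the plane, the removal of singularities and Liouville's theorem all disappear.
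* **The geometric half.** We keep the idea of a Euclidean reduction from [PS]. Parts 1 and 2 are replaced by taking the images in $\mathbb R^n$ of two finite measures, with a phase chosen to prevent cancellation. These images are a weak form of the Radon transform, but we need no theory of that transform, no integration over horocycles and no $K$-types.

The one substantial result we quote is Helgason's Plancherel theorem, which [PS] also use, already to construct the solution. We use no lemma of [PS] and no theorem of Beurling, Hardy or Phragmén–Lindelöf type.

Sections 2–4 contain the complete proof. Section 5 records two extensions that the same proof gives.

## 2. A lemma on measures

For a finite complex Borel measure $\mu$ on $\mathbb R^n$, write $\widehat\mu(\lambda)=\int e^{-i\lambda\cdot p}\,d\mu(p)$.

**Lemma.** *Let $t>0$, and let $\mu,\nu$ be finite complex Borel measures on $\mathbb R^n$, $n\ge1$, such that*
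$$
\widehat\nu(\lambda)=e^{-it|\lambda|^2}\widehat\mu(\lambda)\quad(\lambda\in\mathbb R^n),
\qquad
\iint e^{|p\cdot q|/(2t)}\,d|\mu|(p)\,d|\nu|(q)<\infty. \tag{2}
$$
*Then $\mu=0$.*

*Proof.* Replacing both measures by their images under $p\mapsto p/\sqrt{2t}$, we may assume that $t=1/2$.

**Step 1: the free propagator.** For $a\neq0$ with $\operatorname{Re}a\ge0$, put $k_a(p)=(2\pi a)^{-n/2}e^{-|p|^2/(2a)}$. When $\operatorname{Re}a>0$, this Gaussian has Fourier transform $e^{-a|\lambda|^2/2}$. So (2) gives
$$
k_\varepsilon*\mu=k_{\varepsilon-i}*\nu\qquad(\varepsilon>0).
$$
Let $\varepsilon\to0$. The left side tends weakly to $\mu$. Since $|k_{\varepsilon-i}|\le1$, the right side tends pointwise and boundedly to $k_{-i}*\nu$. Expanding the square in $k_{-i}(p-q)=c\,e^{-i|p-q|^2/2}$, where $c\ne0$, we get
$$
d\mu(p)=c\,e^{-i|p|^2/2}\,h(p)\,dp,
\qquad
h(p)=\int e^{ip\cdot q}\,e^{-i|q|^2/2}\,d\nu(q).
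$$
The function $h$ is bounded and continuous. It is integrable because $d|\mu|=|c|\,|h|\,dp$. We must show that $h=0$.

**Step 2: Hedenmalm's function.** For $|\operatorname{Im}z|\le1$, put
$$
F(z)=\iint\overline{h(p)}\;e^{iz\,p\cdot q}\,e^{-i|q|^2/2}\,dp\,d\nu(q).
$$
Here $|e^{iz\,p\cdot q}|\le e^{|p\cdot q|}$. By (2), dominated convergence and Morera's theorem, $F$ is continuous on this closed strip and holomorphic in its interior. For real $s\neq0$, integrating first in $q$ gives
$$
F(s)=\int\overline{h(p)}\,h(sp)\,dp,
$$
and a change of variables then gives $\overline{F(1/s)}=|s|^nF(s)$.

**Step 3: the mean over the circle.** Squaring removes the absolute value. Thus
$$
\overline{F(1/\bar z)}^{\,2}=z^{2n}F(z)^2 \tag{3}
$$
for all real $z\ne0$. Both sides are holomorphic on the open set where $z\neq0$, $|\operatorname{Im}z|<1$ and $|\operatorname{Im}(1/z)|<1$. This set contains the two open arcs of the unit circle between $i$ and $-i$, and each arc crosses the real axis. By the identity theorem, (3) holds on both arcs.

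On the circle $1/\bar z=z$, so multiplying (3) by $F(z)^2$ gives
$$
|F(z)|^4=z^{2n}F(z)^4\qquad(|z|=1,\ z\neq\pm i). \tag{4}
$$
The right side is holomorphic in the unit disc, continuous on its closure, and zero at the origin. Its mean over the circle is therefore $0$. By (4), $F$ vanishes on the circle. In particular
$$
\int|h(p)|^2\,dp=F(1)=0. \qquad\blacksquare
$$

The Gaussian shows where the decay hypothesis enters. For $h(p)=e^{-|p|^2/2}$ one has $F(z)=(2\pi)^{n/2}(1+z^2)^{-n/2}$. This function satisfies (4), but it is unbounded near $\pm i$, which (2) rules out.

## 3. Standard facts about $X$

Fix an Iwasawa decomposition $G=K\exp(\mathfrak a)N$, and define $H(\gamma)\in\mathfrak a$ by $\gamma\in K\exp(H(\gamma))N$. Use the metric to identify $\mathfrak a$ and its dual with $\mathbb R^n$. Let $\rho\in\mathbb R^n$ be the half-sum of the positive roots, counted with multiplicity.

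Let $M$ be the centralizer of $\mathfrak a$ in $K$, and let $db$ be the invariant probability measure on $B=K/M$. Define
$$
A:X\times B\to\mathbb R^n,\qquad A(\gamma K,kM)=-H(\gamma^{-1}k).
$$
We use three textbook facts; see [H1, Ch. IV] and [H2, Ch. III, §1].

**(A)** The function $\Xi$ is defined by $\Xi(x)=\int_Be^{\rho\cdot A(x,b)}\,db$. In particular it is positive and continuous.

**(B)** Each map $A(\cdot,b)$ is $1$-Lipschitz and vanishes at $o$. Hence $|A(x,b)|\le\sigma(x)$.

**(C)** (Plancherel theorem.) The Helgason–Fourier transform
$$
\widetilde g(\lambda,b)=\int_Xg(x)\,e^{(\rho-i\lambda)\cdot A(x,b)}\,dx \tag{5}
$$
extends from $C_c^\infty(X)$ to an isometry $\mathcal F$ of $L^2(X)$ into $L^2(\mathbb R^n\times B,\,w(\lambda)\,d\lambda\,db)$, for a weight $w$ that is positive almost everywhere. The kernel in (5) is an eigenfunction of $\Delta$ with eigenvalue $-(|\lambda|^2+|\rho|^2)$.

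Two routine consequences follow exactly as on $\mathbb R^n$.

First, Green's formula gives $\mathcal F\Delta=-(|\lambda|^2+|\rho|^2)\mathcal F$ on $C_c^\infty(X)$, which is a core for $\Delta$ because $X$ is complete. So $\mathcal F$ also intertwines the corresponding unitary groups:
$$
\mathcal Fu_t=e^{-it(|\lambda|^2+|\rho|^2)}\,\mathcal Ff. \tag{6}
$$

Second, *if $g\in L^2(X)$ and $g\Xi\in L^1(X)$, then $\mathcal Fg=\widetilde g$ almost everywhere.* Indeed, by (A) and Tonelli's theorem, (5) converges absolutely for almost every $b$, and
$$
\sup_\lambda\int_B|\widetilde g(\lambda,b)|\,db\le\|g\Xi\|_1.
$$
By truncating and smoothing, choose $g_j\in C_c^\infty(X)$ tending to $g$ in both $L^2(dx)$ and $L^1(\Xi\,dx)$. Then $\widetilde g_j\to\widetilde g$ locally in $L^1$ by the last inequality, and $\widetilde g_j\to\mathcal Fg$ in $L^2(w\,d\lambda\,db)$ by (C). The two limits agree almost everywhere.

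## 4. Proof of the Theorem

Suppose that $f\ne0$, and put $v=e^{it|\rho|^2}u_t$. Then $v\neq0$, since $e^{it\Delta}$ is unitary.

The exponential in (1) is at least $1$, so $\|f\Xi\|_1\,\|v\Xi\|_1<\infty$. Neither factor is zero, so both are finite. By Section 3, $\widetilde f=\mathcal Ff$ and $\widetilde v=\mathcal Fv$ almost everywhere, and (6) becomes
$$
\widetilde v=e^{-it|\lambda|^2}\widetilde f\qquad\text{almost everywhere.} \tag{7}
$$

Since $\mathcal Ff\neq0$, there is a $\lambda_0\in\mathbb R^n$ with $\int_B|\widetilde f(\lambda_0,b)|\,db>0$. Choose a measurable function $\varphi$ on $B$ with $|\varphi|=1$ and
$$
\varphi(b)\,\widetilde f(\lambda_0,b)=|\widetilde f(\lambda_0,b)|\qquad\text{for almost every }b.
$$
The measures
$$
f(x)\,\varphi(b)\,e^{\rho\cdot A(x,b)}\,dx\,db
\qquad\text{and}\qquad
v(x)\,\varphi(b)\,e^{\rho\cdot A(x,b)}\,dx\,db
$$
on $X\times B$ are finite by (A). Let $\mu$ and $\nu$ be their images under $A:X\times B\to\mathbb R^n$. By Fubini's theorem,
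$$
\widehat\mu(\lambda)=\int_B\widetilde f(\lambda,b)\,\varphi(b)\,db,
\qquad
\widehat\nu(\lambda)=\int_B\widetilde v(\lambda,b)\,\varphi(b)\,db.
$$
In particular $\widehat\mu(\lambda_0)>0$. By (7), $\widehat\nu(\lambda)=e^{-it|\lambda|^2}\widehat\mu(\lambda)$ for almost every $\lambda$, and hence for every $\lambda$ by continuity.

The variation of an image measure is at most the image of the variation. Also, $|A(x,b)\cdot A(y,b')|\le\sigma(x)\sigma(y)$ by (B). Integrating out $b$ and $b'$ with (A), we obtain
$$
\iint e^{|p\cdot q|/(2t)}\,d|\mu|(p)\,d|\nu|(q)
\le\int_X\int_X|f(x)|\,|v(y)|\,\Xi(x)\,\Xi(y)\,e^{\sigma(x)\sigma(y)/(2t)}\,dx\,dy.
$$
The right side is finite by (1), since $|v|=|u_t|$. The Lemma gives $\mu=0$, which contradicts $\widehat\mu(\lambda_0)>0$. Hence $f=0$. $\blacksquare$

## 5. Two extensions

Nothing in this section is needed for the Theorem.

**A weaker hypothesis in higher rank.** Let $W$ be the Weyl group. For $x\in X$, let $x^+$ be the point of the closed positive chamber with $x\in K\exp(x^+)\cdot o$.

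*The Theorem remains true if $\sigma(x)\sigma(y)$ in (1) is replaced by*
$$
\kappa(x,y)=\max_{\tau\in W}|x^+\cdot\tau y^+|.
$$

Indeed, Kostant's convexity theorem [Ko] says that $H(\exp(Y)k)$ lies in the convex hull of $WY$ for all $Y\in\mathfrak a$ and $k\in K$. So $A(x,b)$ lies in the convex hull of $Wx^+$. Since $|p\cdot q|$ is convex in each variable,
$$
|A(x,b)\cdot A(y,b')|\le\kappa(x,y).
$$
Use this bound in place of (B) in Section 4. When $n\ge2$, we have $\kappa(x,y)<\sigma(x)\sigma(y)$ for almost all $(x,y)$.

**Harmonic manifolds.** The proof used only completeness and (A)–(C), and no group action.

*The Theorem holds on every simply connected harmonic manifold of purely exponential volume growth, in particular on every Damek–Ricci space.*

Here take $n=1$, fix a point $o$, and let $B$ be the boundary at infinity with the visibility measure from $o$. Let $-A(\cdot,b)$ be the Busemann function of $b$ that vanishes at $o$, and let $2\rho$ be its constant Laplacian. Define $\Xi$ by (A); it is the radial eigenfunction of spectral parameter $0$.

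Busemann functions have gradient of length $1$, which gives (B) and the eigenvalue in (C). Biswas, Knieper and Peyerimhoff [BKP] proved that (5) extends to an isometry on $L^2(X)$ when $\lambda$ ranges over a half-line, with a weight that is positive almost everywhere. Applying this to $\bar g$ covers the opposite half-line, and averaging the two identities gives (C). Sections 3 and 4 then apply unchanged. A version with Gaussian bounds, for harmonic manifolds of pinched negative curvature, is due to Brammen [Br, Theorem 9.1].
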